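\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),topsep=0pt,itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\ppt}{ppt}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
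\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fS}{\mathfrak S}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\llb}{[\![}
\newcommand{\rrb}{]\!]}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Plus-pure thresholds of quasi-homogeneous singularities]{Plus-pure thresholds of quasi-homogeneous singularities\\ in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an exact formula for the plus-pure threshold of the cone over a smooth projective hypersurface defined over an arbitrarily ramified $p$-adic discrete valuation ring, for $p$ outside an explicit finite set. The formula reads the threshold off from the Frobenius of a Breuil--Kisin module. For Calabi--Yau hypersurfaces it is a mixed characteristic analog of a theorem of Bhatt and Singh, and it shows that a Hodge--Tate period decides whether the threshold equals $1$. For every $p$, we also prove that the plus-pure threshold of a quasi-homogeneous isolated singularity either is the log-canonical threshold or has a power of $p$ as its denominator.
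\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a complex polynomial with an isolated singularity, and suppose that $f$ is homogeneous of weight $1$ when the variables are given positive weights $c_1,\dots,c_n$. Its log-canonical threshold is $\min(1,c)$, where $c=c_1+\dots+c_n$. In characteristic $p>0$, the $F$-pure threshold of \cite{TW} also depends on the arithmetic of $f$, and two theorems describe how. Hern\'andez, N\'u\~nez-Betancourt, Witt and Zhang \cite{HNWZ} proved that it is either $\min(1,c)$ or close to a base $p$ truncation of this number. Bhatt and Singh \cite{BhSi} proved that for a smooth Calabi--Yau hypersurface and large $p$ it is $1-h/p$, where $h$ is the order of vanishing of the Hasse invariant.

Now let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\pi$, perfect residue field $k$ and absolute ramification index $e$. Let $R=V\llb x_1,\dots,x_n\rrb$, with maximal ideal $\fm$ and absolute integral closure $R^+$. The \emph{plus-pure threshold} of $0\ne f\in\fm$ is
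$$\ppt(f)=\sup\{t\in\Q_{>0}\mid f^t\notin\fm R^+\}.$$
Cai, Pande, Quinlan-Gallego, Schwede and Tucker \cite{CPQST} computed it for many cusps $p^a+x^b$, and proposed elliptic curves and Calabi--Yau hypersurfaces as a next case.

Some parts of that case are known. Yoshikawa used his splitting-order sequences \cite{Yos25} to prove that cones over smooth Calabi--Yau hypersurfaces $X$ are perfectoid pure when $e=1$, $p>\dim X$ and $p\nmid\deg X$ \cite{Yos26}. Benozzo, Jagathese, Pandey, Ram\'irez-Moreno, Schwede and Sridhar \cite{BJPRSS} showed that this purity means $\ppt(f)=1$. They also showed that $\ppt(f)$ tends to the $F$-pure threshold of $\bar f=f\bmod\pi$ as one adjoins $p$-power roots of $\pi$, and reaches it when the latter lies in $\Z[1/p]$. Yamaguchi \cite{Yam} studied diagonal hypersurfaces over $\Z_p$.

We treat arbitrary $V$ and arbitrary coefficients. The first result is the analog of the theorem of \cite{HNWZ}.

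\begin{introthm}[Theorem \ref{thm.structure}]
Let $n\geq2$ and let $f\in V[x_1,\dots,x_n]$ be homogeneous of weight $1$ for rational weights $0<c_i<1$ with sum $c$. Assume that the partial derivatives of $\bar f$ vanish simultaneously only at the origin. Then either $\ppt(f)=\min(1,c)$, or
$$\ppt(f)=\frac a{p^L}\quad\text{with } p\nmid a,\ L\ge1\text{ and }\ 0<c-\frac a{p^L}\le\frac{n-1-c}{p^L}.$$
\end{introthm}

The main result says which of these values occurs. Let $f$ be a form of degree $d\ge n$, with $p\nmid d$, that defines a smooth hypersurface in $\PP^{n-1}_V$. We attach to $f$ a smooth hypersurface $Z\subset\PP^{m+1}_V$ and a nonzero class $\bar\eta\in H^m(Z_k,\cO)$ as in Table \ref{table}.

\begin{table}[h]
\caption{The two cases of the Main Theorem.}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
degree & $Z$ & $m$ & $\bar\eta$ & assumption on $p$\\ \hline
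$d=n\ge3$ & $f=0$ & $n-2$ & a generator & $p>n-2$\\ \hline
$d>n\ge2$ & $z^d=f$ & $n-1$ & $[z^n/(x_1\cdots x_n)]$ & $p>(n-1)d$\\ \hline
\end{tabular}
\end{table}

Let $M$ be the primitive Breuil--Kisin cohomology of $Z$ in degree $m$, reduced modulo $p$. It is a finite free $k\llb u\rrb$-module with a Frobenius $\phi$, and $M/uM$ contains $H^m(Z_k,\cO)$. Let $\eta\in M$ be any lift of $\bar\eta$, and let $\phi^*M\subset M$ be the submodule generated by $\phi(M)$.

\begin{mainthm}[Theorem \ref{thm.main}]
If $\phi^\ell(\eta/u)\notin M$ for all $\ell$, then $\ppt(f)=n/d$. Otherwise let $\nu$ be the least integer with $\phi^\nu(\eta/u)\in M$, and let $h$ be the largest integer with $\phi^\nu(\eta/u)\in\phi^*M+u^{eh}M$. Then $0\le h<m$ and
$$\ppt(f)=\frac{\lceil p^\nu n/d\rceil-1-h}{p^\nu}.$$
\end{mainthm}

The case $d<n$ has a simpler answer, given in Corollary \ref{cor.fano}. Under the assumptions of the table, the Main Theorem has the following consequences.
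\begin{enumerate}
\item If $em\le p-1$ then $\ppt(f)=n/d$. For $d=n$ this bound is sharp (Corollary \ref{cor.small}, Example \ref{ex.stairs}).
\item If $d=n$ and $e\geq 2$, then $\ppt(f)=1$ if and only if the Hodge--Tate period of $Z$ has valuation at most that of $\pi$ (Corollary \ref{cor.period}).
\item A smooth plane cubic has threshold $1-1/p$ if $\pi^p$ divides both $p$ and the Hasse invariant, and threshold $1$ otherwise (Proposition \ref{prop.cubic}).
\item The denominator $p^2$ occurs for Calabi--Yau threefolds and arbitrarily large $p$, in contrast with characteristic $p$ (Example \ref{ex.quintic}).
\end{enumerate}
We do not treat equations such as $p^3+y^3+z^3$, in which $p$ is one of the weighted variables.

The proofs in \cite{BhSi,HNWZ} differentiate a containment in a Frobenius power of $\fm$ and compare degrees in the Jacobian ring. A containment in $\fm R^+$ cannot be differentiated in this way. We work instead in the prismatic envelope of the graph of $f$. This ring maps to the tilt of $R^+$ and carries the $q$-difference operators of \cite[\S16]{BS} and \cite{MT}. The map is not pure in general. The main point is that, in sufficiently negative weight, it preserves the divisibility of those local cohomology classes that the operators nearly kill. We borrow the Jacobian argument from \cite{BhSi}, and the idea of differentiating $(F^p-\phi F)/p$ from \cite{Yos26}.

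\section{Preliminaries}

We keep the notation of the introduction. For a module $N$ over a ring containing $x_1,\dots,x_n$, we write $H(N)=H^n_{(x_1,\dots,x_n)}(N)$.

\subsection{Tilting}
Let $O$ be the completion of the integral closure of $V$ in $R^+$. Its tilt $O^\flat$ is a valuation ring with maximal ideal $\fn$ and residue field $\bar k$. We normalize valuations by $v(p)=1$ and $v(\lambda)=v(\lambda^\sharp)$. Fix $u\in O^\flat$ with $u^\sharp=\pi$, and put
$$\epsilon=(\zeta_p,\zeta_{p^2},\dots)\in O^\flat,\qquad q=[\epsilon]\in W(O^\flat),\qquad \xi=1+q+\dots+q^{p-1}.$$
Then $W(O^\flat)/\xi=O$. In $O^\flat$ we have $\xi=(\epsilon-1)^{p-1}$, $v(\xi)=1$ and $v(u)=1/e$.

The $p$-adic completion $B$ of $R^+$ is perfectoid, so $W(B^\flat)/\xi=B$. By \cite{Bha} it is a balanced big Cohen--Macaulay $R$-algebra. Choose $x_i^\flat,f^\flat\in B^\flat$ with sharps $x_i,f$, and write $x_i$ for $x_i^\flat$.

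\begin{lemma}\label{lem.tilt}
\begin{enumerate}
\item $H(B^\flat)$ is a torsion-free $O^\flat$-module.
\item $f^{a/p^\ell}\in\fm R^+$ if and only if $[(f^\flat)^a/(x_1\cdots x_n)^{p^\ell}]\in u^{p^\ell}H(B^\flat)$.
\item The map $H(\bar k[x])\to H(B^\flat/\fn B^\flat)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The $x_i$ form a regular sequence on $B^\flat/\xi=R^+/p$ and on $B^\flat/u=R^+/\pi$. The first fact gives (i). The second shows that $f^{a/p^\ell}\in\fm R^+$ if and only if $[(f^\flat)^{a/p^\ell}/(x_1\cdots x_n)]\in uH(B^\flat)$, and (ii) follows because $B^\flat$ is perfect. For (iii), the quotient of $R^+$ by a prime lying over $\pi R$ gives a map $B^\flat/\fn B^\flat\to k\llb x\rrb^+$, and $k'\llb x\rrb\to k\llb x\rrb^+$ is pure for every finite extension $k'/k$.
\end{proof}

\subsection{The envelope of the graph}
Assume from now on that $f$ is a polynomial, and lift it to $F\in W(k)[[u]][x]\subset W(O^\flat)[x]$, where $u$ is sent to its Teichm\"uller lift. If $f$ is homogeneous for some weights, we take $F$ homogeneous. Let
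$$P=W(O^\flat)[y,x_1,\dots,x_n,w_0,w_1,\dots]$$
be the $\delta$-ring with $\delta(y)=\delta(x_i)=0$ and $\delta(w_r)=w_{r+1}$. We also write $x_0=y$. Put $G=\xi w_0+F-y$ and
$$D=P/(G,\delta G,\delta^2G,\dots),\qquad \cD=D/p,\qquad\overline\cD=\cD/\fn\cD.$$
There is a $\delta$-map $D\to W(B^\flat)$ with $x_i\mapsto[x_i^\flat]$, $y\mapsto[f^\flat]$ and $w_0\mapsto([f^\flat]-F)/\xi$. It induces a map $\cD\to B^\flat$.

For an integer $j=\sum j_rp^r$ written in base $p$, put $w^{(j)}=\prod w_r^{j_r}$. Give $w_r$ degree $p^r$, give $x$ and $y$ degree $0$, and let $\Fil_j\subset\overline\cD$ be the image of the polynomials of degree at most $j$.

\begin{lemma}\label{lem.free}
For every $N$, the $w^{(j)}$ form a basis of $\cD/\xi^N$ over $(O^\flat/\xi^N)[x_1,\dots,x_n]$. The associated graded ring of $\overline\cD$ is $\bar k[x][w_0,w_1,\dots]/(w_0^p,w_1^p,\dots)$, and each $\Fil_{p^r-1}$ is a subring.
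\end{lemma}

\begin{proof}
By induction, $\delta^rG$ has degree $p^r$ and leading form $\delta^r(\xi w_0)$, and $w_r$ occurs in it only in the term $\phi^r(\xi)w_r$. The $\delta$-map $W(O^\flat)\to W(\bar k)$ sends $\xi$ to $p$. Now $\operatorname{Spec}\F_p[w_0,\dots,w_r]$ is the scheme of Witt vectors of length $r+1$, and the equations $\delta^j(pw_0)=0$ for $j\le r$ cut out the kernel of multiplication by $p$. Since $p$ is the composite of Frobenius and Verschiebung, these equations generate $(w_0^p,\dots,w_{r-1}^p)$.

Thus, modulo $p$ and $\fn$, the elements $\delta G,\dots,\delta^rG$ involve only $w_0,\dots,w_{r-1}$, and their leading forms are a regular sequence generating that ideal. After using $G$ to eliminate $y$, this gives the claims about $\overline\cD$.

If $p^r\ge N$, then $\delta G,\dots,\delta^rG$ are $r$ equations in $w_0,\dots,w_{r-1}$ over $(O^\flat/\xi^N)[x]$. Modulo the nil ideal $\fn$ they define a free algebra with basis $\{w^{(j)}\}_{j<p^r}$. So they define a finite relative complete intersection, which is flat \cite[Tag 00SW]{Stacks} and has the same basis. Take the colimit over $r$.
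\end{proof}

For $0\le i\le n$, let $\gamma_i$ be the $W(O^\flat)$-linear $\delta$-automorphism of $P$ that multiplies $x_i$ by $q^p$, fixes the other $x_j$, and fixes $G$. Since $q^p-1=(q-1)\xi$, it exists, and it moves $w_0$ by a multiple of $(q-1)x_i$. For $b\in P$ we have
\begin{equation}\label{eq.delta}
\delta\big((q-1)x_ib\big)=(q-1)x_i^p\Big(\xi\,\delta(b)+\frac{\xi-(q-1)^{p-1}}p\,b^p\Big).
\end{equation}
So $(q-1)x_iP$ is a $\delta$-ideal, and $\gamma_i$ is the identity modulo it. We may therefore define
$$\nabla_i=\frac{\gamma_i-1}{(q-1)x_i}.$$
This operator satisfies $\nabla_i(bb')=\gamma_i(b)\nabla_ib'+b'\nabla_ib$ and kills every $\delta^rG$. Hence it acts on $\cD$, on the localizations of $\cD$ at the $x_j$, and on $H(\cD)$. For $a\ne0$,
\begin{equation}\label{eq.monomial}
\nabla_i(x_i^a)=\frac{\epsilon^{pa}-1}{\epsilon-1}\,x_i^{a-1},\qquad v\Big(\frac{\epsilon^{pa}-1}{\epsilon-1}\Big)=1+p+\dots+p^{v_p(a)}.
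\end{equation}

\begin{lemma}\label{lem.symbol}
Put $g_0=1$ and $g_i=-\partial_i\bar f$ for $i\geq1$. On $\overline\cD$, the operator $\nabla_i$ is a $\bar k[x]$-linear derivation, and for $j\ge1$ we have
$$\nabla_iw^{(j)}\in\F_p^\times\, g_i\,w^{(j-1)}+\Fil_{j-2}.$$
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq.monomial}, and $\nabla_iw_0=g_i$ by construction. Apply $\delta$ to the equality $\gamma_iw_r=w_r+(q-1)x_i\nabla_iw_r$ and use \eqref{eq.delta}. In $\overline\cD$ this gives
$$\nabla_iw_{r+1}=x_i^{p-1}(\nabla_iw_r)^p-w_r^{p-1}\nabla_iw_r.$$
Because $\Fil_{p^r-1}$ is a subring, induction gives $\nabla_iw_r\equiv(-1)^rg_i(w_0\cdots w_{r-1})^{p-1}$ modulo $\Fil_{p^r-2}$. Now apply the Leibniz rule to $w^{(j)}$. Only the term coming from the lowest nonzero digit of $j$ survives in the associated graded ring.
\end{proof}

Let $\cH$ be the $\xi$-adic completion of $H(\cD)$. By Lemma \ref{lem.free}, it is the completion of the free $O^\flat$-module on the classes $x^{-\alpha}w^{(j)}$, $\alpha\in\Z^n_{>0}$. Write $\bar\beta\in H(\overline\cD)$ for the reduction of $\beta\in\cH$. Every nonzero element of $\cH$ has the form $\lambda\beta$ with $\lambda\in O^\flat$ and $\bar\beta\ne0$. We write $\beta^p$ for the image of $\beta$ under Frobenius. Finally, set
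$$\eta_{a,\ell}=\Big[\frac{y^a}{(x_1\cdots x_n)^{p^\ell}}\Big]\in\cH,$$
and call this class \emph{null} if it lies in $u^{p^\ell}\cH$. By Lemma \ref{lem.tilt}(ii), if $\eta_{a,\ell}$ is null then $f^{a/p^\ell}\in\fm R^+$. By \eqref{eq.monomial},
\begin{equation}\label{eq.flat}
\nabla_i\eta_{a,\ell}\in\xi^{1+p+\dots+p^\ell}\cH\qquad(1\le i\le n).
\end{equation}

\section{Quasi-homogeneous singularities}

In this section $n\ge2$, the polynomial $f$ is homogeneous of weight $1$ for rational weights $0<c_i<1$ with sum $c$, and $\Jac=(\partial_1\bar f,\dots,\partial_n\bar f)$ is $(x)$-primary. We give $y$ weight $1$ and $w_r$ weight $p^r$, so that $\eta_{a,\ell}$ has weight $a-p^\ell c$. Put
$$\kappa=c-n+1.$$
The socle of $\bar k[x]/\Jac$ has weight $n-2c\ge0$, so $\kappa\le0$. By graded duality,
\begin{equation}\label{eq.jac}
\text{a nonzero homogeneous class in $H(\bar k[x])$ killed by $\Jac$ has weight at least $\kappa-1$.}
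\end{equation}
We also have $\ppt(f)\le\min(1,c)$. Indeed, $+$-regular pairs are klt by \cite[Theorem 6.21]{MS} and \cite{Bha}, and the weighted blowup of $(x)$ has log discrepancy $c$ when $f$ is given order $1$.

Call a class in $H(\overline\cD)$ \emph{horizontal} if it is killed by $\nabla_1,\dots,\nabla_n$. If $\eta_{a,\ell}$ is not null, write $\eta_{a,\ell}=\lambda\beta$ with $\bar\beta\ne0$. Then $v(\lambda)<p^\ell/e$, so $\bar\beta$ is horizontal by \eqref{eq.flat}. We call $\bar\beta$ the \emph{leading term} of $\eta_{a,\ell}$.

\begin{lemma}\label{lem.horizontal}
Let $\beta\in\cH$ be homogeneous of weight $\omega$.
\begin{enumerate}
\item If $\bar\beta$ is horizontal and lies in $H(\Fil_J)$ but not in $H(\Fil_{J-1})$, with $J\ge1$, then $J\le\omega-\kappa+1$. In particular, if $\bar\beta$ is horizontal and $\omega<\kappa$, then $\bar\beta\in H(\bar k[x])$.
\item If $\omega<\kappa$ and $\nabla_i\beta\in\xi\cH$ for $1\le i\le n$, then $\nabla_0\beta\in\xi\cH$.
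\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem.symbol}, the coefficient of $w^{(J)}$ in $\bar\beta$ is killed by $\Jac$. It has weight $\omega-J$, so (i) follows from \eqref{eq.jac}.

For (ii), write $\beta=\beta'+\beta''$, where $\beta'$ involves only $w^{(0)}=1$ and $\beta''$ only the $w^{(j)}$ with $j\ge1$. By \eqref{eq.monomial}, $\nabla_i\beta'\in\xi\cH$ for $0\le i\le n$. If $\beta''\notin\xi\cH$, then $\beta''=\lambda\alpha$ with $v(\lambda)<1$ and $\bar\alpha\ne0$. The class $\bar\alpha$ is then horizontal, contradicting (i). So $\beta''\in\xi\cH$.
\end{proof}

\begin{proposition}\label{prop.stable}
Suppose that $\eta_{a,\ell}$ is not null and has weight $\omega<\kappa$. Then $f^{a/p^\ell}\notin\fm R^+$. If moreover $\omega\le\kappa-1$, then $\ppt(f)\ge(a+1)/p^\ell$.
\end{proposition}

\begin{proof}
Write $\eta_{a,\ell}=\lambda\beta$ as above. By Lemma \ref{lem.horizontal}, $\bar\beta$ is a nonzero element of $H(\bar k[x])$. Choose $\beta_1\in H(\cD)$ congruent to $\beta$ modulo $u^{p^\ell}$. If $f^{a/p^\ell}\in\fm R^+$, then $\lambda\beta_1$ maps into $u^{p^\ell}H(B^\flat)$. Since $H(B^\flat)$ is torsion-free and $v(\lambda)<p^\ell/e$, the class $\beta_1$ maps into $\fn H(B^\flat)$. This contradicts Lemma \ref{lem.tilt}(iii).

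Now let $\omega\le\kappa-1$. The class $\eta_{pa+p-1,\ell+1}=\lambda^py^{p-1}\beta^p$ has weight $p(\omega+1)-1\le\kappa-1$. We claim that it is not null; iterating the claim then proves the proposition. It is enough to show $\bar f^{p-1}\bar\beta^p\ne0$. If this fails, let $b$ be least with $\bar f^b\bar\beta^p=0$. Then $1\le b\le p-1$, since Frobenius is injective on $H(\bar k[x])$. Differentiating shows that $\Jac$ kills the nonzero class $\bar f^{b-1}\bar\beta^p$. Its weight is less than $\kappa-1$, contradicting \eqref{eq.jac}.
\end{proof}

\begin{theorem}\label{thm.structure}
Suppose $t=\ppt(f)<\min(1,c)$. Then $f^t\in\fm R^+$, and $t=a/p^L$ with $p\nmid a$, $L\ge1$ and $c-t\le(n-1-c)/p^L$.
\end{theorem}

\begin{proof}
For $\ell\gg0$ and $a'=\lfloor tp^\ell\rfloor$, the weight of $\eta_{a',\ell}$ is at most $\kappa-1$. Since $(a'+1)/p^\ell>t$, Proposition \ref{prop.stable} shows that this class is null. Hence $t=a'/p^\ell$ and $f^t\in\fm R^+$. In particular $0<t<1$, so $t=a/p^L$ with $p\nmid a$ and $L\ge1$.

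The desired inequality says that $a-p^Lc\ge\kappa$. Suppose it fails. By Proposition \ref{prop.stable}, $\eta_{a,L}=u^{p^L}\beta$ for some $\beta\in\cH$. As $L\ge1$, \eqref{eq.flat} gives $\nabla_i\beta\in\xi\cH$ for $1\le i\le n$. Lemma \ref{lem.horizontal}(ii) then gives $\nabla_0\eta_{a,L}\in\xi u^{p^L}\cH$. But $p\nmid a$, so by \eqref{eq.monomial} $\nabla_0\eta_{a,L}$ is a unit multiple of $\xi\eta_{a-1,L}$. Thus $\eta_{a-1,L}$ is null and $t\le(a-1)/p^L$, a contradiction.
\end{proof}

When $p$ is not too small, nullity also detects membership in $\fm R^+$ for weights above $\kappa$.

\begin{proposition}\label{prop.exact}
Assume that $\bar f\in\Jac$, and that $\eta_{a,\ell}$ has weight $\omega<0$ with $p\cdot\min(1,-\omega)>n-1-c$. Then $f^{a/p^\ell}\in\fm R^+$ if and only if $\eta_{a,\ell}$ is null.
\end{proposition}

\begin{proof}
Suppose $\eta_{a,\ell}$ is not null, with leading term $\bar\beta$. The class $\eta_{pa,\ell+1}=\eta_{a,\ell}^p$ has weight $p\omega<\kappa$. By Proposition \ref{prop.stable}, it suffices to show that $\bar\beta^p\ne0$.

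The hypothesis gives $\omega-\kappa+1<p$. By Lemma \ref{lem.horizontal}(i), $\bar\beta=\sum_{j=0}^J\beta_jw_0^j$ with $J<p$, $\beta_j\in H(\bar k[x])$ and $\beta_J\ne0$. Horizontality says that $\Jac$ kills $\beta_j$ for all $j\geq1$. In $\overline\cD$ the relation $\delta(F+\xi w_0)=0$ reads $w_0^p=\Delta$, where $\Delta\in\bar k[x]$ is the image of $(F^p-\phi F)/p$. Note that
$$\partial_i\Delta=\bar f^{p-1}\partial_i\bar f-x_i^{p-1}(\partial_i\bar f)^p.$$
Put $Q_s=\sum_{j\ge s}\frac{j!}{(j-s)!}\beta_j^p\Delta^{j-s}$, a class of weight $p(\omega-s)$ in $H(\bar k[x])$. Then $Q_0=\bar\beta^p$ and $Q_J=J!\,\beta_J^p\ne0$. Since $\Jac^{[p]}$ kills $Q_s$ for $s\ge1$, we have
$$\partial_iQ_s=\bar f^{p-1}(\partial_i\bar f)\,Q_{s+1},\qquad \partial_i(\bar f^bQ_s)=b\bar f^{b-1}(\partial_i\bar f)\,Q_s\quad(b\ge1).$$
The second formula uses $\bar f^p\in\Jac^{[p]}$.

Suppose $Q_s=0$. The classes $\bar f^bQ_{s+1}$ with $b\le p-1$ have weight at most $p\omega-1<\kappa-1$. The first formula and \eqref{eq.jac} give $\bar f^{p-1}Q_{s+1}=0$. The second formula and \eqref{eq.jac} then lower the exponent of $\bar f$ one step at a time, until $Q_{s+1}=0$. Since $Q_J\ne0$, we conclude that $Q_0\ne0$.
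\end{proof}

At the first level, nullity is a condition of Fedder type. Identify $R/p$ with $k\llb u,x\rrb/u^e$, and let $\mathfrak a=(u^e,F)\subset k\llb u,x\rrb$ be the ideal defining $R/(p,f)$. For $a<p$, expanding $y^a=(F+\xi w_0)^a$ in the basis of Lemma \ref{lem.free} shows that
\begin{equation}\label{eq.fedder}
\eta_{a,1}\text{ is null}\iff\mathfrak a^a\subset(u^p,x_1^p,\dots,x_n^p).
\end{equation}

\begin{corollary}\label{cor.fano}
Let $f$ be a form of degree $d$ with $2\le d<n$ that defines a smooth hypersurface over $V$. Assume $p\nmid d$ and $p\ge n-1$. Then $\ppt(f)=a/p$, where $a\le p$ is the least integer with $\mathfrak a^a\subset(u^p,x_1^p,\dots,x_n^p)$, and $a=p$ if there is no such integer.
\end{corollary}

\begin{proof}
Here $c-1\ge1/(n-1)$. If $\ppt(f)<1$, Theorem \ref{thm.structure} gives $p^L(c-1)<n-1$, so $L=1$. Apply Proposition \ref{prop.exact} and \eqref{eq.fedder}.
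\end{proof}

\section{Cones over smooth hypersurfaces}

We now assume that we are in one of the cases of Table \ref{table}. Thus $c=n/d\le1$, and $\bar f\in\Jac$ by Euler's identity.

\subsection{Breuil--Kisin cohomology}
Let $\fS=W(k)\llb u\rrb$, and let $E\in\fS$ be the Eisenstein polynomial of $\pi$. We use the following properties of the prismatic cohomology $R\Gamma_\pr(Z/\fS)$ from \cite[Theorem 1.8]{BS}. It is a perfect complex, compatible with base change, whose Frobenius becomes an isomorphism after linearizing and inverting $E$. Its generic ranks are the Betti numbers. Modulo $u$ it is a Frobenius twist of crystalline cohomology. Modulo $E$ it has an increasing \emph{conjugate filtration} with graded pieces $R\Gamma(Z,\Omega^j)[-j]$.

The Hodge numbers of a smooth hypersurface do not depend on the characteristic \cite{Del}. So the total dimension of the cohomology modulo $(p,u)$ equals the total generic rank. It follows that all $H^i_\pr(Z/\fS)$ are free and that the conjugate spectral sequence degenerates. Define
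$$M=\operatorname{coker}\big(H^m_\pr(\PP^{m+1}/\fS)\to H^m_\pr(Z/\fS)\big)\otimes\F_p.$$
As $p\nmid d$, this map is injective modulo $(p,u)$, so $M$ is free over $k\llb u\rrb$. The graded pieces of $M/uM$ are the primitive parts of the $H^{m-j}(Z_k,\Omega^j)$. Call their dimensions $h_j$, and note that $h_j=h_{m-j}$.

On the cokernel above, $\det\phi$ is a unit times a power of $E$. By Poincar\'e duality in crystalline cohomology, the exponent is $\frac m2\operatorname{rank}M=\sum jh_j$. Put $\cM=M\otimes_{k\llb u\rrb}O^\flat$, and measure lengths of finitely presented torsion $O^\flat$-modules so that $O^\flat/\lambda$ has length $v(\lambda)$. Then
\begin{equation}\label{eq.length}
\operatorname{length}(\cM/\phi^*\cM)=r_1+\dots+r_m,\qquad\text{where }r_s=\sum_{j\ge s}h_j.
\end{equation}
If $d>n$, the action of $\mu_d$ on $z$ gives a decomposition $\cM=\bigoplus_{i=1}^{d-1}\cM_i$, where $\cM_i$ has the character of $z^i$. There is no invariant part because $Z/\mu_d=\PP^{n-1}$. If $d=n$, we put $\cM_d=\cM$.

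\begin{lemma}\label{lem.iota}
There are $O^\flat$-linear maps $\iota:\cM_i\to\cH$ with the following properties.
\begin{enumerate}
\item Each is injective modulo $\fn$. For $s\ge1$, the ranks modulo $\fn$ of the maps $\nabla_0^s\circ\iota$ on the various $\cM_i$ add up to at least $r_s$.
\item If $pi=bd+i'$ with $1\le i'\le d$, then $\phi(\cM_i)\subset\cM_{i'}$ and $\iota(\phi\alpha)=y^b\iota(\alpha)^p$ for $\alpha\in\cM_i$.
\item $\gamma_0\iota(\alpha)=\epsilon^{-pi/d}\iota(\alpha)$ for $\alpha\in\cM_i$.
\item After changing $\eta$ by a unit and by an element of $u\cM$, we have $\eta\in\cM_n$ and $\iota(\eta)\equiv\eta_{0,0}$ modulo $u\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the homogeneous coordinate ring of $Z_O$, and let $U$ be the punctured cone, which is covered by the open sets $x_j\ne0$. Let $A$ be the completion of $W(O^\flat)[x]$ if $d=n$, and of $W(O^\flat)[x,z]$, with $\delta(z)=0$, if $d>n$. Let $D_Z$ be the $(p,\xi)$-completion of $D/y$, respectively of $D[z]/(z^d-y)$. This is the prismatic envelope of $S$ over $A$, and it computes the derived prismatic cohomology of $S$ relative to $A$ \cite[Proposition 3.13, Example 7.9]{BS}. So the target of the natural map
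$$R\Gamma_\pr(Z_O/W(O^\flat))\to R\Gamma_\pr(U/W(O^\flat))\to R\Gamma_\pr(U/A)$$
is the \v Cech complex of $D_Z$ on $x_1,\dots,x_n$.

Reduce modulo $(p,\xi^N)$ and take $H^m$. If $d>n$, the target becomes $\bigoplus_iz^iH(\cD/\xi^N)$. If $d=n$, it becomes $H^{n-1}_{(x)}(\cD/(y,\xi^N))$. In this case $y$ is a nonzerodivisor on $\overline\cD$, hence on the free module $\cD/\xi^N$, and the connecting homomorphism embeds the target in $H(\cD/\xi^N)$. Classes coming from $\PP^{m+1}$ map to zero, because they pass through $H^m$ of the structure sheaf of a punctured affine space of dimension $m+2$. Letting $N\to\infty$ defines $\iota$.

Property (ii) is compatibility with Frobenius, and (iv) is compatibility with the structure map from $\cO$. The automorphism $\gamma_0$ acts on $D_Z$, trivially if $d=n$ and with $z\mapsto q^{p/d}z$ if $d>n$. It fixes $S\to D_Z/\xi$. So it is an automorphism in the prismatic site over $W(O^\flat)$, and it fixes the image of the cohomology of $Z$. Dividing by $y$, respectively by $z^i$, gives (iii).

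For (i) we work modulo $\fn$. The derived conjugate filtration \cite[Construction 7.6]{BS} on the reduction of $D_Z$ has graded pieces $\Gamma^j(I/I^2)$, where $I$ is the ideal of the cone. The $j$-th piece is a free $S_{\bar k}$-module on one generator of weight $j$. The filtration respects weights, since $\bar k^\times$ acts through Teichm\"uller lifts. As $w^{(j)}$ has weight $j$, the image of $\Fil_j$ lies in the $j$-th step. On graded pieces our map is
$$H^{m-j}(Z_{\bar k},\Omega^j)\to H^{m-j}(U_{\bar k},\Omega^j)\to H^m(U_{\bar k},\Gamma^j(I/I^2)).$$
The kernel of the first arrow is the cup product of $H^{m-j-1}(Z_{\bar k},\Omega^{j-1})$ with the hyperplane class, so it comes from $\PP^{m+1}$. By the conormal sequence, the kernel of the second arrow is filtered by subquotients of the groups $H^{m-s}(U_{\bar k},\Omega^s_{\mathbf A^{m+2}}\otimes\Gamma^{j-s}(I/I^2))$ for $1\le s\le j$. These vanish for $s<m$, because the cone is Cohen--Macaulay of dimension $m+1$. For $s=m$ the group has only positive weights. So the second arrow is injective in weight zero.

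Hence the induced map is injective on each graded piece of $\cM/\fn\cM$. In particular $\iota$ is injective modulo $\fn$, and the preimage of $\Fil_{s-1}$ has codimension at least $r_s$. By Lemma \ref{lem.symbol}, the kernel of $\nabla_0^s$ on $H(\overline\cD)$ is exactly $H(\Fil_{s-1})$. This proves (i).
\end{proof}

The assumptions on $p$ in Table \ref{table} ensure that $m\le b\le p-1$ in Lemma \ref{lem.iota}(ii). For $0\le s\le m$ we can therefore define linear maps $\Psi_s:\cM_{i'}[1/u]\to\cH[1/u]$ by
$$\Psi_s(\phi\alpha)=y^{b-s}\iota(\alpha)^p\qquad(\alpha\in\cM_i[1/u]).$$
Thus $\Psi_0=\iota$ and $\Psi_{s-1}=y\Psi_s$. Let $N_s\subset\cM[1/u]$ be the direct sum of the modules $\Psi_s^{-1}(\cH)$.

\begin{lemma}\label{lem.lattice}
We have $N_s=\phi^*\cM+\xi^s\cM$ for $0\le s\le m$, and $N_m=\phi^*\cM$.
\end{lemma}

\begin{proof}
Lemma \ref{lem.iota}(i) gives $N_0=\cM$, and clearly $\phi^*\cM\subset N_s\subset N_{s-1}$. Let $\beta=\iota(\alpha)$ with $\alpha\in\cM_i$. In characteristic $p$ we have $\nabla_0(\beta^p)=((\epsilon-1)y)^{p-1}(\nabla_0\beta)^p$. Combining this with the Leibniz rule and Lemma \ref{lem.iota}(iii) gives
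$$\nabla_0(y^j\beta^p)=\frac{\epsilon^{p(j-pi/d)}-1}{\epsilon-1}\,y^{j-1}\beta^p\qquad(j\ge1).$$
For $1\le j\le p-1$ the coefficient is a unit times $\xi$. Hence, for $1\le s\le m$, the map $\nabla_0\Psi_{s-1}$ is a unit multiple of $\xi\Psi_s$ on each summand.

It follows that $N_s$ is the kernel of a map from $\cM$ to a free $O^\flat/\xi^s$-module, so it is finitely generated. It also follows that $\nabla_0\Psi_{s-1}$ embeds each summand of $N_{s-1}/N_s$ into $\cH/\xi$. On $\xi^{s-1}\cM\subset N_{s-1}$ this map is, up to units, $\xi^{s-1}\alpha\mapsto\nabla_0^s\iota(\alpha)$. By Lemma \ref{lem.iota}(i),
$$\operatorname{length}(N_{s-1}/N_s)\ \ge\ \operatorname{length}\big((\xi^{s-1}\cM+N_s)/N_s\big)\ \ge\ r_s.$$
Sum over $s$ and compare with \eqref{eq.length}. All these inequalities must be equalities, and $N_m=\phi^*\cM$. So $N_{s-1}=\xi^{s-1}\cM+N_s$, and the lemma follows by descending induction.
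\end{proof}

\subsection{The formula}

\begin{theorem}\label{thm.main}
Put $a_\ell=\lceil p^\ell c\rceil-1$. If $\phi^\ell(\eta/u)\notin M$ for all $\ell$, then $\ppt(f)=c$. Otherwise let $\nu$ be least with $\phi^\nu(\eta/u)\in M$, and let $h$ be largest with $\phi^\nu(\eta/u)\in\phi^*M+u^{eh}M$. Then $0\le h<m$ and $\ppt(f)=(a_\nu-h)/p^\nu$.
\end{theorem}

\begin{proof}
The memberships in the statement can be tested over $O^\flat$, and they are unaffected by the change of $\eta$ in Lemma \ref{lem.iota}(iv). By parts (ii) and (iv) of that lemma, for $\ell\ge1$ and $0\le s\le m$ we have
$$\Psi_s\big(\phi^\ell(\eta/u)\big)\equiv u^{-p^\ell}\eta_{a_\ell-s,\ell}\pmod{\cH}.$$
The weight of $\eta_{a_\ell-s,\ell}$ is at most $-1$ if $d=n$, and at most $-1/d$ if $d>n$. So Proposition \ref{prop.exact} applies, and together with Lemma \ref{lem.lattice} it gives
\begin{equation}\label{eq.key}
f^{(a_\ell-s)/p^\ell}\in\fm R^+\iff\phi^\ell(\eta/u)\in\phi^*M+u^{es}M.
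\end{equation}
The first assertion follows by taking $s=0$, since $a_\ell/p^\ell\to c$.

Suppose now that $\nu$ exists; then $\nu\geq1$. By minimality, $\phi^\nu(\eta/u)\notin\phi^*M=\phi^*M+u^{em}M$, so $h<m$. Applying \eqref{eq.key} with $s=h$ and $s=h+1$ gives
$$f^{(a_\nu-h)/p^\nu}\in\fm R^+,\qquad f^{(a_\nu-h-1)/p^\nu}\notin\fm R^+.$$
By Theorem \ref{thm.structure}, $t=\ppt(f)$ satisfies $f^t\in\fm R^+$ and has denominator $p^L$, where
$$\frac{n-1-c}{p^L}\ \ge\ c-t\ \ge\ c-\frac{a_\nu}{p^\nu}\ >\ \frac{n-1-c}{p^{\nu+1}}.$$
The last inequality is our assumption on $p$. So $L\le\nu$, which forces $t=(a_\nu-h)/p^\nu$.
\end{proof}

\begin{corollary}\label{cor.small}
If $em\le p-1$, then $\ppt(f)=n/d$.
\end{corollary}

\begin{proof}
Let $\alpha\in M[1/u]$ with $\phi(\alpha)\in M$. Since $u^{em}M\subset\phi^*M$, we get $\phi(\alpha)\in u^{-(p-1)}\phi^*M$. The coordinates of $\phi(\alpha)$ in the basis of $\phi^*M$ coming from a basis of $M$ are the $p$-th powers of those of $\alpha$. So $\alpha\in M$. As $\eta/u\notin M$, no iterate of $\eta/u$ lies in $M$.
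\end{proof}

Suppose $d=n$, and let $T$ be the $\Z_p$-\'etale cohomology in degree $m$ of the geometric generic fiber of $Z$. The Hodge--Tate map $H^m(Z,\cO)\to T\otimes O$ sends a generator to $\Omega$ times a primitive vector. We call $\Omega\in O$, which is defined up to a unit, the \emph{Hodge--Tate period} of $Z$.

\begin{corollary}\label{cor.period}
If $d=n$ and $e\ge2$, then $\ppt(f)=1$ if and only if $v(\Omega)\le v(\pi)$.
\end{corollary}

\begin{proof}
The \'etale comparison map \cite[Theorem 14.3]{BMS}, \cite[Theorem 17.2]{BS} gives a $\phi$-equivariant map $\cM\to T_{\mathrm{prim}}\otimes O^\flat$. It is an isomorphism after inverting $u$, and modulo $\xi$ it restricts to the Hodge--Tate map. Choose $\eta$ lifting a generator of $H^m(Z,\cO)/p\subset M/u^e$.

Write $\phi^\ell\eta=\lambda_\ell\alpha_\ell$ with $\alpha_\ell\in\cM$ primitive, and put $\sigma_\ell=v(\lambda_\ell)/p^\ell$. This sequence is nondecreasing. Frobenius multiplies valuations in $T_{\mathrm{prim}}\otimes O^\flat$ by exactly $p$, so the limit $\sigma$ is the valuation of the image of $\eta$ there. Hence $\min(1,\sigma)=\min(1,v(\Omega))$. By Theorem \ref{thm.main}, $\ppt(f)=1$ if and only if $\sigma_\ell<1/e$ for all $\ell$. It remains to see that $\sigma$ is not attained unless it is $0$.

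Since $\nabla_0\iota(\phi\cM_d)\subset\xi\cH$, Lemma \ref{lem.iota}(i) with $s=1$ shows that $\phi$ maps $\cM/\fn\cM$ into the line spanned by $\bar\eta$. If $\phi\bar\eta\ne0$, then every $\sigma_\ell$ is zero. Otherwise $\phi^2=0$ on $\cM/\fn\cM$, so $\sigma_{\ell+2}>\sigma_\ell$ for all $\ell$.
\end{proof}

\section{Examples}

\subsection{Plane cubics}
Let $p\ne3$, and let $f$ define a smooth cubic curve over $V$. Its Hasse invariant $\mathrm{Ha}\in V$ is the coefficient of $(x_1x_2x_3)^{p-1}$ in $f^{p-1}$.

\begin{proposition}\label{prop.cubic}
If $e\ge p$ and $\pi^p\mid\mathrm{Ha}$, then $\ppt(f)=1-1/p$. Otherwise $\ppt(f)=1$.
\end{proposition}

\begin{proof}
Here $m=1$, so Corollary \ref{cor.small} handles $e<p$. Let $e\ge p$. Then $O^\flat/u^p=O/\pi^p$ and $y\equiv F$ modulo $u^p$. Hence $\eta_{p-1,1}\equiv\lambda\eta_{0,0}$ modulo $u^p\cH$, where $\lambda\in O^\flat$ lifts $\mathrm{Ha}\bmod\pi^p$. If $\pi^p\mid\mathrm{Ha}$, this class is null, so $\nu=1$ and $h=0$.

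Otherwise $v(\lambda)\le(p-1)/e$. The map $\beta\mapsto y^{p-1}\beta^p$ then sends $\eta_{0,0}+u\cH$ into $\lambda(\eta_{0,0}+u\cH)$. By induction, $\eta_{p^\ell-1,\ell}\in\lambda^{(p^\ell-1)/(p-1)}(\eta_{0,0}+u\cH)$. This class is never null, and Proposition \ref{prop.exact} gives $\ppt(f)=1$.
\end{proof}

\subsection{Fermat hypersurfaces}

\begin{example}\label{ex.stairs}
Let $f=x_1^n+\dots+x_n^n$ with $n\ge3$ and $p\equiv-1\bmod n$, and put $m=n-2$. For $j<p$ we have $\bar f^j\in(x_1^p,\dots,x_n^p)$ if and only if $j\ge p-m$. By \eqref{eq.fedder}, for $s\geq1$ the class $\eta_{p-s,1}$ is null if and only if $s\le m-\lfloor(p-1)/e\rfloor$. Theorem \ref{thm.main} and Corollary \ref{cor.small} now give
$$\ppt(f)=1-\frac1p\max\Big(0,\ m-\Big\lfloor\frac{p-1}e\Big\rfloor\Big).$$
As $e$ grows, the threshold descends from $1$ to $\fpt(\bar f)=1-m/p$. It is less than $1$ exactly when $em\geq p$.
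\end{example}

\begin{example}\label{ex.quintic}
Let $f=x_1^5+\dots+x_5^5$ over $V=\Z_p[\zeta_p]$, where $p\equiv2\bmod5$ and $p\ge7$. Thus $e=p-1$. The group $\mu_5^5$ acts on $\cM$, and we may take $\eta$ to be an eigenvector, with character $\chi$. For $1\le j\le4$, the $\chi^j$-eigenspace is a line $O^\flat b_j$ of Hodge type $H^{4-j}(\Omega^{j-1})$. The proof of Lemma \ref{lem.lattice} applies to each eigenspace, and shows that $\phi^*\cM$ meets this line in $u^{e(j-1)}O^\flat b_j$. So, up to units,
$$\phi(\eta/u)=u^{-1}b_2,\qquad\phi^2(\eta/u)=u^{2e-1}b_4.$$
Hence $\nu=2$, $h=1$ and $\ppt(f)=1-2/p^2$. By comparison, $\fpt(\bar f)=1-1/p$ \cite{Her}.
\end{example}

\section{Further questions}

Our argument needs a grading in which $V$ has weight zero. This is why it does not apply to the cusps of \cite{CPQST}.

\begin{question}
Let $g$ be a quasi-homogeneous polynomial with an isolated singularity. Is there a formula for $\ppt(g(\pi,x_2,\dots,x_n))$ in terms of Breuil--Kisin modules?
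\end{question}

Theorem \ref{thm.structure} holds for all $p$, while Proposition \ref{prop.exact} and Lemma \ref{lem.lattice} do not cover small primes.

\begin{question}
Does the pair $(M,\bar\eta)$, together with $e$, still determine $\ppt(f)$ for the primes excluded in Table \ref{table}? Which pairs $(\nu,h)$ occur for given $n$, $d$, $p$ and $e$?
\end{question}

\end{document}
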